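# Exact and Approximate Texture Zeros of the Majorana Neutrino Mass Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which values any two entries of the Majorana neutrino mass matrix can take for given oscillation parameters. The lightest mass and both Majorana phases are eliminated exactly, leaving an explicit necessary and sufficient condition. The known relations for two texture zeros are its simplest special case. For each of the six one-zero textures it gives the sharp range of every other entry, including the effective mass of neutrinoless double beta decay, in closed form. When neither entry vanishes, it gives a complete set of phase-free inequalities and shows that the allowed region of the two squared moduli is convex. We apply these results to the textures with a small $ee$ entry and discuss how small a zero must be for their predictions to hold.

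---

Oscillation experiments have fixed most of the lepton mixing matrix without explaining it. One way to look for an explanation is to suppose that some entries of the neutrino mass matrix $M$ vanish. Kang and Kim [1] set $M_{ee}$ and one of $M_{e\mu}$, $M_{e\tau}$ to zero at leading order in $\theta_{13}$. Assuming CP conservation and $\theta_{23}=\pi/4$, they found

$$\tan^2\theta_{12}=\frac{m_1}{m_2},\qquad \sin\theta_{13}=\frac{\sqrt{m_1m_2}}{m_3}. \tag{1}$$

Matrices with two exact zeros were later classified [2] and solved without approximation [3–5]. With current cosmological bounds, only the two patterns of Ref. [1] survive [6]. They are now called $A_1$ ($M_{ee}=M_{e\mu}=0$) and $A_2$ ($M_{ee}=M_{e\tau}=0$).

Less is known analytically about fewer zeros. One zero gives a triangle condition at each value of the lightest mass, and the resulting ranges of observables have been obtained mainly by scanning or sampling [6–9]. Lower bounds on $m_{\beta\beta}=|M_{ee}|$ have also been derived from particular mass sum rules [10]. With no zero assumed, Grimus and Ludl [11] bounded single entries analytically and mapped the correlations of all fifteen pairs numerically. This last situation matters because zeros in models are often approximate. The ansatz of Ref. [1] itself leaves $M_{ee}\simeq\theta_{13}^2m_3\approx1$ meV.

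We use the following input.

- (a) There are three Majorana neutrinos, and the charged lepton mass matrix is diagonal.
- (b) For normal ordering, the NuFit 7.0 best fit ("ATM-IC23" variant, including JUNO) is $s_{12}^2=0.3039$, $s_{13}^2=0.02240$, $s_{23}^2=0.480$, $\delta=207^\circ$, $\Delta m^2_{21}=74.51\ \mathrm{meV}^2$ and $\Delta m^2_{31}=2514\ \mathrm{meV}^2$ [12]. The angle $\theta_{23}$ and the phase $\delta$ remain poorly known.
- (c) For inverted ordering, which is disfavored, the values are $s_{12}^2=0.3034$, $s_{13}^2=0.02245$, $s_{23}^2=0.553$, $\delta=287^\circ$, $\Delta m^2_{21}=74.38\ \mathrm{meV}^2$ and $\Delta m^2_{32}=-2526\ \mathrm{meV}^2$ [12].
- (d) The lightest mass and the Majorana phases are free.

We write $M=U\,\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)\,U^T$ with complex $\lambda_i$ and $|\lambda_i|=m_i$. Absorbing a phase into $\lambda_3$ brings the standard mixing matrix to the form

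$$U=\begin{pmatrix} c_{12}c_{13} & s_{12}c_{13} & s_{13}\\ -c_{23}s_{12}-s_{23}c_{12}s_{13}e^{i\delta} & c_{23}c_{12}-s_{23}s_{12}s_{13}e^{i\delta} & s_{23}c_{13}e^{i\delta}\\ s_{23}s_{12}-c_{23}c_{12}s_{13}e^{i\delta} & -s_{23}c_{12}-c_{23}s_{12}s_{13}e^{i\delta} & c_{23}c_{13}e^{i\delta}\end{pmatrix}. \tag{2}$$

Let $\Delta=(0,\Delta m^2_{21},\Delta m^2_{31})$. We call $\lambda$ *admissible* if $|\lambda_i|^2-|\lambda_1|^2=\Delta_i$ for each $i$.

In this Letter we find the exact condition for an admissible $\lambda$ to give prescribed values to two entries of $M$. No expansion is made, and $\theta_{23}$, $\delta$ and the ordering are arbitrary. Two zeros, one zero and no zero then follow as three cases. The first reproduces known results. To our knowledge, the general condition and the results in the other two cases are new.

Write the two entries as $X=a\cdot\lambda$ and $Y=b\cdot\lambda$, where the coefficient vector of $M_{\alpha\beta}$ has components $U_{\alpha i}U_{\beta i}$. Dot and cross products involve no complex conjugation. We assume only that $a$ and $b$ are linearly independent, and define

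$$n=a\times b,\qquad N_i=|n_i|^2,\qquad E_i=|b_iX-a_iY|^2. \tag{3}$$

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. A *test vector* is a real triple $d$ with $d_1+d_2+d_3=0$.

For given $X$ and $Y$, the solutions of the two linear equations form a complex line $\lambda=\lambda^0+zn$. A point on it is admissible exactly when

$$f_d(z)\equiv\sum_i d_i\left(|\lambda_i|^2-\Delta_i\right)=(N\cdot d)|z|^2+2\,\mathrm{Re}(g_d\bar z)+h_d \tag{4}$$

vanishes for every test vector. Here $g_d=\sum_i d_i\bar n_i\lambda^0_i$ and $h_d=f_d(0)$. Lagrange's identity reads

$$(N\cdot d)\sum_i d_i|\lambda^0_i|^2-|g_d|^2=\sum_i d_jd_k\,|(n\times\lambda^0)_i|^2 .$$

Since $n\times\lambda^0=Xb-Ya$, it gives

$$Q(d)\equiv(N\cdot d)(\Delta\cdot d)-\sum_iE_i\,d_jd_k=|g_d|^2-(N\cdot d)\,h_d . \tag{5}$$

The quadratic form $Q$ depends only on $X$, $Y$ and the oscillation parameters. Combining Eqs. (4) and (5),

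$$(N\cdot d)\,f_d(z)=|(N\cdot d)z+g_d|^2-Q(d). \tag{6}$$

An admissible solution therefore requires $Q(d)\ge0$ for all test vectors.

For the converse, suppose that the $N_i$ are not all equal. Choose a test vector $d'$ with $N\cdot d'=1$, and put $d''_i=N_j-N_k$, so that $N\cdot d''=0$. These two vectors span the test vectors. Shift $\lambda^0$ along $n$ so that $g_{d'}=0$, and abbreviate $g=g_{d''}$, $h'=h_{d'}$, $h''=h_{d''}$. The conditions to be solved are

$$|z|^2=-h',\qquad 2\,\mathrm{Re}(g\bar z)=-h'' , \tag{7}$$

while

$$Q(d'+td'')=|g|^2t^2-h''t-h' .$$

If $g\neq0$, this is nonnegative for all real $t$ exactly when $h''^2\le-4|g|^2h'$. That is also the condition for the line in Eq. (7) to meet the circle. If $g=0$, it is nonnegative exactly when $h''=0$ and $h'\le0$, which is again the condition for Eq. (7) to be solvable. Thus $Q\ge0$ is sufficient.

To make the condition explicit, eliminate $d_3$ and write $\tilde p=(p_1-p_3,\,p_2-p_3)^T$ for any triple $p$. The matrix of $Q$ is then $G+\frac12(\tilde N\tilde\Delta^T+\tilde\Delta\tilde N^T)$, with

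$$G=\begin{pmatrix}E_2&\frac12(E_1+E_2-E_3)\\ \frac12(E_1+E_2-E_3)&E_1\end{pmatrix}.$$

Define $D_E=\det G$ and the symmetric bilinear form $\langle p,q\rangle_E=\tilde p^{\,T}(\mathrm{adj}\,G)\,\tilde q$. Explicitly,

$$4D_E=2\sum_iE_jE_k-\sum_iE_i^2,\qquad \langle p,p\rangle_E=\sum_iE_i(p_i-p_j)(p_i-p_k). \tag{8}$$

Define also

$$S=\Delta m^2_{31}(N_2-N_1)-\Delta m^2_{21}(N_3-N_1). \tag{9}$$

The matrix $\frac12(\tilde N\tilde\Delta^T+\tilde\Delta\tilde N^T)$ has determinant $-S^2/4$. Hence $4\det Q$ equals

$$\boxed{\,R=4D_E+4\langle\Delta,N\rangle_E-S^2\,}. \tag{10}$$

Moreover, $Q(d'')=\langle N,N\rangle_E=|g|^2$. When this is nonzero, $Q\ge0$ is equivalent to $R\ge0$. We have thus proved the main result:

*Let the $N_i$ be not all equal. A Majorana mass matrix with the given oscillation parameters and the entries $X$, $Y$ exists if and only if $Q(d)\ge0$ for every test vector. When $\langle N,N\rangle_E\neq0$, this is the single inequality $R\ge0$.*

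The solutions are also explicit. The change of basis to $(d',d'')$ has determinant $-1$, so $R=-h''^2-4|g|^2h'$. For $g\ne0$, Eq. (7) gives

$$\lambda=\lambda^0+\frac{g\,(-h''\pm i\sqrt R)}{2|g|^2}\,n . \tag{11}$$

There are two mass matrices if $R>0$ and one if $R=0$. Their masses and Majorana phases can be read off from Eq. (11).

If all $N_i$ are equal, $R\ge0$ is still necessary. In that case $Q(d)=|g_d|^2$, and Eq. (4) gives two straight lines. These cross when $R>0$, so $R>0$ is still sufficient. We leave this degenerate case aside from now on.

We now distinguish three possibilities:

- **Case (1):** $X=Y=0$.
- **Case (2):** $X=0$ and $Y\neq0$.
- **Case (3):** only the moduli $|X|$ and $|Y|$ are prescribed.

**Case (1):** Here $Q(d)=(N\cdot d)(\Delta\cdot d)$. This is nonnegative exactly when $\tilde\Delta$ is a positive multiple of $\tilde N$, which is the known two-zero relation $S=0$ together with its sign condition [3,4,6].

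For the pair $(M_{ee},M_{e\mu})$, unitarity gives

$$N_i=\Pi\,r_i,\qquad r_i=\frac{|U_{\tau i}|^2}{|U_{ei}|^2},\qquad \Pi=s_{12}^2c_{12}^2s_{13}^2c_{13}^4 . \tag{12}$$

The two combinations of the $r_i$ that we need are

$$\begin{aligned}\rho_s&\equiv r_2-r_1=\frac{4}{c_{13}^2}\left(\frac{s_{23}^2\cos2\theta_{12}}{\sin^22\theta_{12}}+\frac{s_{13}s_{23}c_{23}\cos\delta}{\sin2\theta_{12}}\right),\\ \rho_a&\equiv r_3-c_{12}^2r_1-s_{12}^2r_2=\frac{c_{23}^2}{s_{13}^2}-\frac1{c_{13}^2}.\end{aligned} \tag{13}$$

With $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$, we have

$$S=\Pi\sigma,\qquad \sigma=\Delta m^2_{ee}\,\rho_s-\Delta m^2_{21}\,\rho_a . \tag{14}$$

The data give $\rho_a>0$. Texture $A_1$ therefore exists exactly when the ordering is normal and $\sigma=0$, a linear equation for $\cos\delta$. Since $\lambda\propto n$, its masses are

$$m_i^2=\frac{\Delta m^2_{ee}}{\rho_a}\,r_i . \tag{15}$$

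At $\theta_{23}=\pi/4$ and leading order in $s_{13}$, Eq. (15) reduces to Eq. (1). Here and below, results for $M_{e\tau}$ follow from those for $M_{e\mu}$ by $s_{23}\leftrightarrow c_{23}$ and $\delta\to\delta+\pi$.

**Case (2):** Put $T=|Y|^2$ and $A_i=|a_i|^2$, so that $E_i=TA_i$. Let $D$ and $\langle\,,\rangle$ denote the quantities of Eq. (8) evaluated with $A$ in place of $E$. We assume $\langle N,N\rangle\neq0$; otherwise the full condition $Q\ge0$ should be used. A value $T>0$ then occurs if and only if

$$4D\,T^2+4\langle\Delta,N\rangle\,T-S^2\ge0 . \tag{16}$$

The Gram determinant of $\tilde\Delta$ and $\tilde N$ gives

$$\langle\Delta,\Delta\rangle\langle N,N\rangle-\langle\Delta,N\rangle^2=DS^2 .$$

With $\kappa=\sqrt{\langle\Delta,\Delta\rangle\langle N,N\rangle}$, the complete range of $T$ is therefore

$$\begin{array}{ll} T\ge\dfrac{\kappa-\langle\Delta,N\rangle}{2D} & (D>0),\\[3mm] T\ge\dfrac{S^2}{4\langle\Delta,N\rangle} & (D=0),\\[3mm] \dfrac{\langle\Delta,N\rangle-\kappa}{2|D|}\le T\le\dfrac{\langle\Delta,N\rangle+\kappa}{2|D|}\qquad & (D<0).\end{array} \tag{17}$$

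For $D\le0$ these ranges apply provided $\langle\Delta,N\rangle>0$ and $\langle\Delta,\Delta\rangle\ge0$. Otherwise no $T>0$ is possible. Every positive value in the stated range is attained, so the bounds cannot be improved. They cover all thirty choices of a vanishing entry and a second entry.

For a diagonal zero $M_{\alpha\alpha}=0$, Heron's formula gives

$$D=\tfrac14\prod_i\left(1-2|U_{\alpha i}|^2\right).$$

For an off-diagonal zero $M_{\alpha\beta}=0$, the numbers $\zeta_i=U^*_{\alpha i}U_{\beta i}$ sum to zero and satisfy $|\zeta_i|^2=A_i$. Thus $2\,\mathrm{Re}(\zeta_1\bar\zeta_2)=A_3-A_1-A_2$, and

$$D=J^2,\qquad \langle p,p\rangle=\Big|\sum_ip_i\zeta_i\Big|^2, \tag{18}$$

where $J$ is the Jarlskog invariant.

In particular, take $X=M_{e\mu}=0$ and $Y=M_{ee}$. Equation (2) gives $\sum_i\Delta_i\zeta_i=c_{13}u$ and $\sum_ir_i\zeta_i=c_{13}v$, where

$$\begin{aligned}u&=c_{23}s_{12}c_{12}\,\Delta m^2_{21}+s_{23}s_{13}\,\Delta m^2_{ee}\,e^{i\delta},\\ v&=c_{23}s_{12}c_{12}\,\rho_s+s_{23}s_{13}\,\rho_a\,e^{i\delta}.\end{aligned} \tag{19}$$

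Using $J^2=\Pi\,s_{23}^2c_{23}^2\sin^2\delta$, we obtain the sharp bound

$$m_{\beta\beta}^2\ \ge\ \frac{2c_{13}^2\left[\,|uv|-\mathrm{Re}(u\bar v)\right]}{\sin^22\theta_{23}\,\sin^2\delta}=\frac{\Pi\,\sigma^2}{2c_{13}^2\left[\,|uv|+\mathrm{Re}(u\bar v)\right]}, \tag{20}$$

where each form holds when its denominator is nonzero. It is valid for either ordering and vanishes precisely on the $A_1$ relation. Thus, once $M_{e\mu}=0$, any departure of the oscillation parameters from that relation enforces a calculable minimum of $m_{\beta\beta}$.

**Case (3):** The relative phase of $X$ and $Y$ changes when the charged leptons are rephased, so we now prescribe only $x=|X|$ and $y=|Y|$. Define

$$A(d)=\sum_i|a_i|^2d_jd_k,\qquad B(d)=\sum_i|b_i|^2d_jd_k,\qquad C(d)=\sum_i\bar a_ib_i\,d_jd_k .$$

Lagrange's identity gives $|C(d)|^2=A(d)B(d)-d_1d_2d_3\,(N\cdot d)$. Maximizing $Q(d)$ over the relative phase yields the necessary conditions

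$$(N\cdot d)(\Delta\cdot d)-B(d)\,x^2-A(d)\,y^2+2|C(d)|\,xy\ \ge\ 0 . \tag{21}$$

The maximizing phase depends on $d$, so sufficiency needs a separate argument. We use the theorem of Au-Yeung and Poon [13]: the joint values of three Hermitian forms on the unit sphere of $\mathbb C^m$, $m\ge3$, form a convex set.

The point $x=y=0$ is Case (1). Suppose that $(x,y)\neq(0,0)$ is not attained by any admissible $\lambda$. Consider the Hermitian forms

$$H(\lambda)=\sum_id_i|\lambda_i|^2+p\,|a\cdot\lambda|^2+q\,|b\cdot\lambda|^2,\qquad \Delta\cdot d+px^2+qy^2=0, \tag{22}$$

where $d$ is a test vector and $p,q$ are real. They depend linearly on three real parameters. If all of them vanished at some $\lambda\neq0$, there would be a real $t$ with

$$|\lambda_i|^2-|\lambda_1|^2=t\Delta_i,\qquad |a\cdot\lambda|^2=tx^2,\qquad |b\cdot\lambda|^2=ty^2 .$$

The last two equations force $t\ge0$. If $t=0$, then $\lambda\propto n$ and the $N_i$ are all equal, which we have excluded. If $t>0$, then $\lambda/\sqrt t$ is admissible and attains $(x,y)$, contrary to our supposition.

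The joint values of three forms spanning the family (22) therefore make up a compact convex set that misses the origin. A separating plane supplies a positive definite $H$ in the family. Its test vector satisfies $N\cdot d=H(n)>0$.

Now take $X,Y$ with moduli $x,y$ and any phases. Evaluate $H$ at the point $z=-g_d/(N\cdot d)$ of the corresponding line. This $\lambda$ is nonzero, so Eqs. (4), (6) and (22) give

$$0<H(\lambda)=f_d(z)=-\frac{Q(d)}{N\cdot d}.$$

Hence $Q(d)<0$ for this one $d$ and every relative phase, and Eq. (21) fails. Finally, the left side of Eq. (21) is a continuous concave function of $(x^2,y^2)$. We conclude:

*Two entries can have the moduli $x$, $y$ if and only if Eq. (21) holds for every test vector. For fixed oscillation parameters, the allowed region of $(x^2,y^2)$ is closed and convex.*

Only the direction of $d$ matters, so Eq. (21) is a one-parameter family of inequalities. The regions mapped in Ref. [11] also allow the oscillation parameters to vary, and need not be convex. An upper limit on the sum of the masses is not included in Eq. (21). It can be imposed on the solutions (11).

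We next evaluate these formulas for the electron row. The numbers were obtained by direct substitution of the best-fit values, without propagating experimental errors.

**(A) Normal ordering:** The leading-order relations (1) would give $s_{13}^2=0.016$, well below the measured value. The exact texture $A_1$ does better. At $s_{23}^2=0.480$ it predicts $\cos\delta=-0.741$, that is, $\delta=138^\circ$ or $222^\circ$, and

$$(m_1,m_2,m_3)=(5.8,\ 10.4,\ 50.5)\ \mathrm{meV}.$$

This agrees with the mass sum found in Ref. [6].

At the best-fit point, $\Pi=4.529\times10^{-3}$ and $\Delta m^2_{ee}=2491.4\ \mathrm{meV}^2$. Equations (17) and (20) give:

| | $\ell=\mu$ | $\ell=\tau$ |
|---|---|---|
| $\rho_s$ | 0.6140 | 1.2825 |
| $\rho_a$ | 22.191 | 20.406 |
| $\sigma$ (meV$^2$) | $-124$ | $1675$ |
| minimum of $m_{\beta\beta}$ if $M_{e\ell}=0$ | 0.19 meV | 2.09 meV |
| range of $\lvert M_{e\ell}\rvert$ if $M_{ee}=0$ | 0.17–9.05 meV | 1.88–10.8 meV |

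To allow both zeros of $A_2$ to be lifted, take $X=M_{ee}$, $Y=M_{e\tau}$ and $d=(-0.955,\,1,\,-0.045)$. Then $(N\cdot d)(\Delta\cdot d)=-0.06064\ \mathrm{meV}^2$, $A(d)=-0.01753$, $B(d)=-0.01394$ and $|C(d)|=0.01330$. Equation (21) becomes

$$0.230\,|M_{ee}|^2+0.290\,|M_{e\tau}|^2+0.439\,|M_{ee}M_{e\tau}|\ \ge\ 1\ \mathrm{meV}^2 . \tag{23}$$

At this point one of the two entries must exceed 1 meV, whatever the lightest mass and the Majorana phases may be.

**(B) Inverted ordering:** Here $M_{ee}$ cannot vanish, as is well known, but the other two entries can. Equation (20) gives

$$m_{\beta\beta}\ge50.7\ \mathrm{meV}\quad(M_{e\mu}=0),\qquad m_{\beta\beta}\ge50.3\ \mathrm{meV}\quad(M_{e\tau}=0). \tag{24}$$

The second terms in Eq. (19) dominate, and they have opposite signs because $\Delta m^2_{ee}<0$. The bound is therefore roughly $\sqrt{|\Delta m^2_{ee}|}/|\sin\delta|$. For $\sin\delta=0$ we have $D=0$ and $\langle\Delta,N\rangle<0$, and both textures are forbidden.

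We can now ask how accurately a model must produce its zeros. Keep $M_{ee}=0$, let $\delta$ vary, and fix the other parameters at the normal-ordering best fit. With $\xi=\cos\delta+0.7415$, the coefficients in Eq. (16) are

$$D=-0.03499,\qquad \frac{S}{\Pi}=828.6\,\xi\ \mathrm{meV}^2,\qquad \frac{\langle\Delta,N\rangle}{\Pi}=(657.2+160.2\,\xi)\ \mathrm{meV}^2 .$$

Equation (16) is thus a quadratic inequality in $\cos\delta$. For $|M_{e\mu}|=0.5$ meV it gives $\cos\delta\le-0.256$, or

$$105^\circ\le\delta\le255^\circ . \tag{25}$$

An entry of one percent of $m_3$ turns the two isolated predictions of $A_1$ into an interval $150^\circ$ wide.

One-loop running below the seesaw scale multiplies each entry by a factor and so preserves zeros [4]. A nondiagonal charged lepton mass matrix does not. As an estimate, an $e$–$\mu$ rotation by an angle $\epsilon$ generates $|M_{e\mu}|\approx\epsilon|M_{\mu\mu}|$ with $|M_{\mu\mu}|\approx25$ meV. An angle $\epsilon\approx0.02$ is then enough to produce the entry used in Eq. (25). Entries of $M$ in a rotated basis are still linear in $\lambda$, so Eqs. (10) and (21) apply to them exactly.

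The bounds (24) lie inside the range of the KamLAND-Zen upper limit, 28–122 meV depending on the nuclear matrix element [14]. The bounds for normal ordering are far smaller, and there the practical test is a joint measurement of $\theta_{23}$ and $\delta$. Equation (21) converts such a measurement into the smallest violation of the zeros that a model must contain.

In summary, we have found the necessary and sufficient condition for two entries of the Majorana mass matrix to take prescribed values, and we have constructed the corresponding matrices. The leading-order relations of Ref. [1] and the exact two-zero relations correspond to the origin of the plane of the two moduli. Equation (17) solves the problem on its axes, giving sharp closed-form ranges for all one-zero textures. Equation (21) solves it on the whole plane and shows that the allowed region is convex in the squared moduli.
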